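# The Two-Page Tree Packing Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geyer, Hoffmann, Kaufmann, Kusters and Tóth proved that any two trees on $n$ vertices, neither of them a star, can be placed edge-disjointly in a planar graph on $n$ vertices. We show that this graph can always be chosen to have a two-page book embedding. Equivalently, both trees pack into a Hamiltonian planar graph. One page never suffices, so the number of pages is optimal for every pair of trees. The proof is constructive and does not use the planar theorem.

## 1 Introduction

A *packing* of two graphs on $n$ vertices is an edge-disjoint union of copies of them on a common set of $n$ vertices. A star cannot be packed with any tree, and Hedetniemi, Hedetniemi and Slater [8] showed that stars are the only obstruction for two trees. García et al. [5] conjectured that the packing can be made planar. Special cases were settled in [3, 4, 5, 6, 9], and the whole conjecture by Geyer et al. [7].

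In a *two-page book embedding*, the vertices lie on a line, the *spine*, and the edges are noncrossing semicircles above or below it. A graph has such an embedding exactly when it is a subgraph of a Hamiltonian planar graph [1]. Not every planar graph does. The construction in [7] works along a spine, but some of its edges cross the spine once or twice. We show that such crossings are never needed.

**Theorem 1.** *Any two nonstar trees of the same size have a packing that admits a two-page book embedding.*

A packing has $2n-2$ edges, whereas one page holds at most $2n-3$. So the least number of pages is exactly two for every pair of trees that can be packed at all. Our embeddings may use both pages for edges of the same tree. We do not settle whether each tree can be confined to its own page.

**Related work.** The closest results are the planar theorem [7] and the two-page packing of two binary trees [6]. Theorem 1 contains the existence statements of both. Later work has considered three trees and 1-planar host graphs [2].

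Several ideas come from [7]: packing a red tree with an ordered blue forest, layouts in which a path alternates between two sides, separating a leaf from its parent, exchanging the colors, and the degree condition (A3) below. Lemma 19 adapts the blue-star embedding of [7]. Our main new device is to handle two subtrees together when neither can be handled alone.

## 2 Notation and Overview

All trees are rooted. A *leaf* is a nonroot vertex without children, and a *leaf-parent* is the parent of a leaf. The *branches* of a vertex are the subtrees rooted at its children. A tree is *nontrivial* if it is not a singleton.

There are three kinds of *stars*: singletons; *twigs*, which have height one; and *dangling stars*, whose root has a single branch, a twig. The *center* is the root in the first two cases and its child in the third. A forest is *nonstar* unless it is a single star. In particular, disconnected forests are nonstar.

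The two pages are called *top* and *bottom*. A vertex is *visible* on a page if no edge of that page passes over it. An *ordered forest* is a sequence $B=(B_1,\dots,B_k)$ of trees, with roots $b_1,\dots,b_k$. From now on, a *packing* of a red forest $G$ with a blue ordered forest $B$ of the same size is a two-page embedding of an edge-disjoint union in which

- $b_1,\dots,b_k$ appear in this order and are visible on the top page, and
- the roots of $G$ are visible on the bottom page.

**Unless stated otherwise, blue edges are on the top page and red edges on the bottom page.** Every statement has a mirror image. Reflecting in the spine lets us exchange the colors.

**Observation 2.**

(a) *For distinct vertices $x,y$ of a tree, there is a one-page layout from $x$ to $y$ in which the whole $x$–$y$ path is visible. A prescribed leaf hanging off the path at $x$ or $y$ can be put next to its parent. There is also a one-page layout ending with $y,x$.*

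(b) *Any tree can be drawn on a blue-independent interval of its size, with its root at either end. Any star can be drawn on an interval of its size that contains a vertex $z$ with no blue neighbor in the interval.*

*Proof.* For (a), lay out the path in order and put each hanging subtree beside its attachment vertex, between $x$ and $y$. Moving $x$ to the end gives the last assertion. For a star in (b), put the center on $z$, and the root of a dangling star on an end of the interval other than $z$. ∎

**Overview.** Section 3 explains how to cut a blue forest, and Section 4 states the theorem that we prove by induction. Section 5 shows how to remove red branches singly or in pairs. Sections 6–8 complete the induction step for disconnected $B$, and Section 9 for connected $B$.

## 3 Cutting the blue forest

A *cut of $B$ at $a$* is a one-page layout of $B$, with the roots visible and in order, divided after its first $a$ vertices. A vertex is *special* if it is a root of $B$ or has a neighbor across the cut. A side is *free* if each of its components has only one special vertex. We regard a free side as an ordered forest rooted at these vertices. The cut is *clean* if both sides are free.

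The layout of a free side can be replaced by any packing with that side: its special vertices stay visible and in order, so the edges across the cut can be redrawn on top. A red root can then be joined to other red roots on the bottom page, provided the new edges are not blue. We use repeatedly that

> a nonroot of a free side has no neighbor across the cut and is not a root of $B$.

If position $a$ lies between two components, there is a trivial clean cut. Suppose it lies inside a component $M$ with root $\beta$. Choose a path $\beta=v_0,v_1,\dots$ going down in $M$, put its vertices alternately on the two sides, and put each subtree hanging off the path wholly on one side. Order the resulting components from the outside towards the cut, by the index $i$ of the vertex $v_i$ that they contain or hang from. The edges across are nested, so this is a clean cut.

Such a cut exists for every $a$, with $\beta$ on a prescribed side. Assign branches of $\beta$ to its side, in any order, while they fit. If room remains, split the next branch recursively with its root on the other side. All later branches go to the other side.

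Two operations will be useful.

- *Splitting off a child.* If $B_1$ is nontrivial, we can cut at $1$ with any child of $b_1$ on the left. Its neighbors are roots of the right side.
- *Exchange.* Suppose the path is $\beta$ or $\beta,w$, where $w$ is a child of $\beta$ on the other side. Swapping the sides of $\beta$ and $w$ gives another clean cut at $a$.

**Lemma 3.** *Let position $a$ lie inside a component $M$. There are cuts at $a$ of each of the following kinds.*

(a) *If $a\ge2$, a clean cut whose left side is disconnected.*

(b) *A cut whose right side is free and whose left side has an isolated vertex belonging to $M$.*

(c) *A cut whose right side is free and does not begin with a twig.*

*Proof.* For (a), put $\beta$ on the left. If the left side is connected, it consists of $\beta$ and whole branches. Exchange $\beta$ with a child on the right.

For (b), lay out $M$ in preorder. Let $w$ be the first vertex on the right and $v$ its parent. Move $w$ to the last position on the left, and move $v$ to the right, just after the branches of $w$. The edges across remain nested, the right side is free, and $w$ is isolated on the left.

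For (c), use the preorder cut, unless the subtree of $w$ is a twig. In that case the cut from (b) has a right side beginning with a singleton. ∎

## 4 A red tree and a blue forest

Let $R$ be a red tree with root $r$. Write $d(R)$ for the number of children of $r$, and $m(R)=|R|-1-d(R)$. An unqualified *branch* is a branch of $r$. For a branch $S$, the tree $r+S$ consists of $r$ and $S$.

Let $|B|=|R|$. The first or last component $J$ of $B$ is an *anchor* for $R$ if one of the following holds.

- **(A1)** $J$ is a singleton.
- **(A2)** $R$ and $B$ are nonstar, and $J$ has height at least two.
- **(A3)** $R$ is nonstar, and $J$ is a twig with $|J|\le m(R)+1$, that is, $d(R)\le |B|-|J|$.

All nonroots of $B$ are *admissible*. In cases (A1) and (A3), so is the root of $J$.

**Theorem 4.** *If $B$ has an anchor for $R$, there is a packing of $R$ with $B$ in which $r$ is on an admissible vertex.*

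*Proof of Theorem 1 from Theorem 4.* Root both trees arbitrarily. A nonstar tree has height at least two, so (A2) holds. ∎

For the rest of the paper, fix $n$ and assume Theorem 4 for fewer than $n$ vertices. The case $n=1$ is trivial.

## 5 Embedding the red tree: fundamentals

### 5.1 Avoiding a blue root

If $R$ and $B$ are nonstar, an end component that is not an anchor is a twig with at least $m(R)+2$ vertices. The next lemmas deal with such twigs.

**Lemma 5.** *Let $R$ be nonstar. If $B$ consists of a singleton and a twig, there is a packing with $r$ on a leaf of the twig.*

*Proof.* Let the singleton come first. Choose a red leaf-parent $v\ne r$, and lay out $R$ from $v$ to $r$ with a leaf of $v$ second. Put the blue center second. ∎

**Lemma 6.** *Let $R$ be nonstar and $m=m(R)$. Suppose $B$ has two components $J,W$ that are twigs with at least $m+1$ vertices each, and $J$ is an end component. Then there is a packing with $r$ on a leaf of $J$.*

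*Proof.* Let $J$ be last, with its center first. If $W$ immediately precedes $J$, put the center of $W$ last in $W$. Put $r$ on the last leaf of $J$.

The $h\ge1$ nontrivial branches have total size $m+h$, so each has size at most $m-h+2$. Choose a minimal family of them with total size at least $h$. Its total size is at most $m+1$, and the other nontrivial branches have total size at most $m$. Draw the latter on leaves of $W$.

Lay out one member of the family with a leaf-parent first, its leaf second, and its root visible. Start it on the vertex preceding $J$, so that the center of $J$ receives that leaf. Draw the rest of the family on the following leaves of $J$. Together with $r$, this uses at most $m$ leaves of $J$. The unused vertices receive the leaves of $r$. ∎

**Lemma 7.** *Let $R$ and $B$ be nonstar, with the same size less than $n$.*

(a) *There is a packing.*

(b) *If an end component is a twig with at least $m(R)+1$ vertices, $r$ can avoid its root.*

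(c) *Suppose $B=(C,W_1,\dots,W_h)$ with $h\ge1$, and we may permute the $W_i$. Then $r$ can avoid the root of $C$.*

*Proof.* For (a), either an end component is an anchor or Lemma 6 applies. For (b), either the opposite end is an anchor or Lemma 6 applies.

We prove (c) by induction on the size. We are done if $C$ has height at least two, or if some $W_i$ is an anchor when placed last. Otherwise every $W_i$ is a twig with at least $m(R)+2$ vertices, and Lemma 6 covers $h\ge2$. So let $B=(C,W)$, with roots $c,w$, and put $t=|C|$. By Lemma 5 we may assume $t\ge2$. Then $C$ is a twig and $d(R)>t$.

If a smallest branch has fewer than $t$ vertices, draw it on leaves of $C$. The rest of $R$ is nonstar, and induction applies. So assume all branches have at least $t$ vertices.

Suppose a branch $S$ is nonstar or has exactly $t$ vertices. Put $r$ first, on a leaf of $C$. Pack $S$ with the rest of $C$, the vertex $w$, and $|S|-t$ leaves of $W$. Its root can avoid $c$, by (A1) if $|S|=t$ and by induction otherwise. The other branches go on the remaining leaves of $W$.

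Otherwise, take two branches $K,Q$, both stars with more than $t$ vertices. Use the order
$$c,\ X,\ L,\ w,\ \text{remaining leaves of }W,$$
where $X$ consists of $|K|-1$ leaves of $W$, and $L$ is the set of leaves of $C$. Draw $C$ on the bottom. Draw $K$ on $c,X$ with root $c$. Put $Q$ on $L$, $w$ and the next $|Q|-t$ vertices. Its center is the last vertex of $L$, and its edges within $L$ go on top. If $Q$ is dangling, its root is its last vertex. The other branches follow, and $r$ comes last. ∎

### 5.2 Peeling

A red tree $S$ is *blocked* in $B$ if, for some $j$,

- $B_1,\dots,B_j$ are nontrivial and have exactly $|S|$ vertices in total, and
- either $S$ is a star, or $j=1$ and $B_1$ is a star.

These components form the *zone* of $S$. To *peel* a red forest is to pack it on the left side of a cut whose right side is free.

**Lemma 8.** *If $S$ is not blocked, $|S|\le|B|$ and $|S|<n$, then $S$ can be peeled.*

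*Proof.* If $S$ is a star, the left side has an isolated vertex: either it includes a singleton component, or we use Lemma 3(b). If $S$ is nonstar, there is a clean cut with nonstar left side, by the definition or by Lemma 3(a). Apply Lemma 7(a). ∎

**Lemma 9.** *Let $S$ be blocked with zone $Z$, and $|S|<n$.*

(a) *There is a top layout of $Z$, with last vertex $y$, such that $S$ can be drawn on the bottom on $Z-y$ and one extra vertex inserted just before $y$. The root of $S$ is visible and is not on this extra vertex, which we call the filler.*

(b) *The tree $r+S$ can be packed with $Z$ followed by an extra singleton $z$, with $r$ first and on a child of $b_1$. If $S$ is a star, all red edges are on the bottom and $z$ is last.*

Here the extra vertex is assumed to have no blue neighbor in $Z$.

*Proof.* (a) Let $y$ be a leaf-parent in the last component of $Z$, preceded by one of its leaves. If $S$ is a star, put its center on that leaf, and put the root of a dangling star first. Otherwise $Z$ is a star and $Z-y$ is independent; put the root of $S$ first.

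(b) Split off a child of $b_1$ for $r$. If $S$ is nonstar, apply Theorem 4 with anchor $z$. If $S$ is a twig, center it on $z$.

Let $S$ be dangling. If $Z-r$ begins with a singleton, put the center there and the root on $z$. Otherwise lay out $Z-r$ with a nonroot first, put the root of $S$ there, and put the center on $z$. In every case the root of $S$ is not a blue neighbor of $r$. ∎

### 5.3 Peeling two trees together

**Lemma 10.** *Let $S,S'$ be nontrivial stars with $|S|+|S'|=|B|$. Write $B=(L,M,Y)$, where $M$ is one component, with root $x$. Let $T$ be a branch of $x$, with root $z$. Suppose*
$$|L|+|T|\le|S|,\qquad |M|-|T|\le|S'|.$$
*If $S'$ is dangling, assume the second inequality is strict. If $S$ is dangling, assume $L\neq\emptyset$ or $|T|\ge2$. Then $S,S'$ can be packed with $B$, with centers $x,z$. The root of a dangling $S$ is the first vertex, and that of a dangling $S'$ is the last.*

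*Proof.* Take any top layout of $Y$, and divide it into $Y_1,Y_2$ with $|Y_1|=|S|-|L|-|T|$. Let $O$ consist of the other branches of $x$. Use the order
$$L,\ x,\ Y_1,\ T-z,\ O,\ z,\ Y_2 .$$
In red, join $x$ to $L,Y_1,T-z$, and join $z$ to $O,Y_2$. The top page contains the blue edges of $L,Y,T$ and the red edges from $z$ to $O$. All other edges go on the bottom.

If $S$ is dangling and $L$ is empty, move $T-z$ to the far left. Draw $T$ on the bottom and the red edges from $x$ to $T-z$ on top. ∎

Note that this construction only inserts a block into one gap of the given layout of $Y$.

**Lemma 11.** *Let $S,S'$ be trees with roots $s,s'$, and $|S|+|S'|=|B|\le n$.*

(a) *If $B_1$ is a star with $|B_1|=|S|\ge2$, there is a packing with $s'$ on $b_1$. Unless $S$ is a twig, $s$ also lies in $B_1$.*

(b) *If $S$ and $S'$ are both blocked, there is a packing.*

*Proof.* We use induction on $|B|$.

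(a) Peel the branches of $s'$ from $B-B_1$, singly by Lemma 8 or in pairs by (b), until none is left or only one blocked branch is left. In the latter case apply Lemma 9(a), with a child $w$ of $b_1$ as the filler. Let $X$ be the interval used in $B-B_1$, and let $U$ be the unused part of $B_1-b_1$. Arrange the vertices as
$$\text{(i)}\ \ b_1,\ X,\ U,\ y\qquad\text{or}\qquad\text{(ii)}\ \ b_1,\ X,\ w,\ y_1,\ U,\ y_2,$$
according as the filler is absent or present. Here $y$, or $y_1,y_2$, are the unused vertices of $B-B_1$. In (ii) they are nonadjacent, since $y_1$ belongs to the last zone and $y_2$ does not.

Put $s'$ on $b_1$ and draw $B_1$ on the bottom. We draw $S$ on top.

In (ii), the interval $y_1,U,y_2$ is independent. Put $s$ on the last vertex of $U$, or on $y_2$ if $U$ is empty.

In (i), choose a leaf $\ell$ of $S$ with parent $v$, where $v\ne s$ unless $S$ is a twig. Lay out $S$ on $U,y$ so that it ends with $s,v$, or with $v$ if $s=v$. If $B_1$ is dangling, put its center at the position of $\ell$. Every blue edge within $U$ meets this center, while the only red neighbor of $\ell$ is on $y$. In both layouts $s$ is visible on the bottom.

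(b) If one of the trees is not a twig and $B_1$ is a star of its size, apply (a) with that tree as $S$. We call this a pair of *type I*.

Otherwise the pair has *type II*, and both trees are stars. Let $|S|\le|S'|$ and apply Lemma 10, with $M$ the last component of the zone of $S$. Both inequalities are strict. If $S$ is dangling and $L$ is empty, then $M$ is nonstar and we can choose $|T|\ge2$. ∎

Thus, among any two red trees, we can peel one or both.

**Lemma 12.** *If $|B|\le n$ and $B$ ends with a singleton, every red forest of size $|B|$ can be packed with $B$. Moreover, Theorem 4 holds in case (A1).*

*Proof.* If the red forest has at least two trees, peel one or two and use induction on the size.

Now consider a tree $R$. If $d(R)\ge2$, peel one or two branches and pack the rest by induction. Then $r$ has no blue neighbor across the cut.

Suppose $R=r+S$. If $B_1$ is nontrivial, split off a child of $b_1$ for $r$, and pack $S$ with anchor $B_k$. If $B_1$ is a singleton, put $r$ on $b_k$ and pack $S$ with anchor $B_1$. ∎

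From now on, $|R|=|B|=n$ and the anchor $J=B_k$ satisfies (A2) or (A3). Let $\beta$ be its root, and put
$$P=B-J,\qquad p=|P|,\qquad d=d(R).$$
Fix a deepest leaf-parent $\pi$ in $J$ and a leaf $\lambda$ of $\pi$. The vertex $\pi$ is admissible. Call a branch $S$ *removable* if $R-S$ is nonstar.

## 6 Embedding the red tree: a root of small degree

**Lemma 13.** *Theorem 4 holds if $r$ has only one branch and it is a star, or if $r$ has exactly two branches, a singleton and a twig.*

*Proof.* In the first case the branch is dangling, with root $s$ and center $q$. Put $r$ on $\pi$, placed last. Put $q$ on $\lambda$ and $s$ on the first vertex. We only need the first vertex to be nonadjacent to $\pi$.

This is automatic if $k\ge2$. If $k=1$, start with $\beta$, unless $\pi$ is a child of $\beta$. In that case $\beta$ has another child, because $B$ is nonstar, and we start with that child.

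In the second case, let $\ell$ be the leaf of $r$ and $q$ the center of the twig. The vertex $q$ is adjacent to all red vertices except $\ell$.

- Suppose $k\ge2$ and $B_1$ is nontrivial. Put $\ell$ first, on a leaf-parent of $B_1$, and $q$ on one of its leaves. Put $r$ last, on a child of $\beta$.
- Suppose $B_1$ is a singleton. Put $q$ on $b_1$. If $J$ has height at least two, end the layout with a grandchild of $\beta$ followed by $\beta$, and put $r,\ell$ on them in this order. If $J$ is a twig, then $k\ge3$ by (A3). Put $\ell$ on $b_{k-1}$, placed last in $P$, and $r$ on $\beta$, placed last in $J$. Draw $r\ell$ on top.
- Suppose $k=1$ and $\beta$ has at least two children. Put $\ell$ first, on a leaf-parent in one branch of $\beta$, and $q$ on one of its leaves. Put $r$ last, on the root of another branch of $\beta$.
- Suppose $k=1$ and $\beta$ has just one child $w$. Use an order $\beta,w,\dots,g$, where $g$ is a grandchild of $w$. Put $q,\ell,r$ on $\beta,w,g$, and draw $r\ell$ on top. ∎

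**Lemma 14.** *Theorem 4 holds if $k\ge2$ and $d=1$.*

*Proof.* Let $R=r+S$, where $S$ is nonstar by Lemma 13. If $B_1$ is a singleton, split off a child of $\beta$ on the right for $r$, and pack $S$ with anchor $B_1$.

Otherwise split off a child of $b_1$ for $r$. We are done if $J$ is an anchor for $S$. If it is not, $J$ is a twig with at least $m(S)+2$ vertices. Put $r$ on a leaf of $J$ instead, and use Lemma 7(b) to keep the root of $S$ off $\beta$. ∎

## 7 Embedding the red tree: a large branch

In this section and the next, $k\ge2$. We first treat branches that are too large to be peeled without damaging the anchor.

### 7.1 An anchor of height at least two

**Lemma 15.** *Let $J$ have height at least two, and let $R'$ be a nonstar tree of size $b<|J|$. There is a clean cut whose right side can be packed with $R'$, with the root of $R'$ off $\beta$. Moreover, either this root is on a nonroot of the right side, or $\beta$ has a branch with at least $b$ vertices.*

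*Proof.* Suppose $\beta$ has a nontrivial branch $W$ with $|W|<b$. Put $\beta$ and $W$ on the right. If that side is nonstar, (A2) applies. Otherwise it is $\beta+W$, where $W$ is a twig. Exchange $\beta$ with another child and apply Lemma 5.

Otherwise $\beta$ has a branch with at least $b$ vertices, with root $w$. Take the right side from this branch, including $w$. If it is nonstar, apply Lemma 7(a). If it is a star, exchange $w$ and $\beta$. The right side then consists of $\beta$ together with either some leaves or one twig. Use Observation 2(b) or Lemma 5. ∎

**Lemma 16.** *Theorem 4 holds if $J$ has height at least two and some removable nonstar branch $S$ has $|S|>p$.*

*Proof.* Apply Lemma 15 to $R-S$. The left side is disconnected. If $r$ is on a nonroot of the right side, pack $S$ by Lemma 7(a). If $B_1$ is an anchor for $S$ on the left side, use Theorem 4. In both cases one end of the red edge across the cut has no blue neighbor across it.

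In the remaining case, $B_1$ is a twig with at least $m(S)+2$ vertices, and a branch of $\beta$, with root $w$, has at least $b=n-|S|$ vertices. Take a clean cut whose right side consists of $\beta$ and $b-2$ proper descendants of $w$. This side ends with the singleton $\beta$, so Lemma 12 packs it with all branches other than $S$. On the left, put $r$ first, on a leaf of $B_1$. Pack $S$ by Lemma 7(b), avoiding $b_1$. ∎

**Lemma 17.** *Let $J$ be nonstar. Suppose $r$ has a star branch $Q$ and another nontrivial branch. Theorem 4 holds if $|Q|>p$. It also holds if $|Q|=p$, $Q$ is a twig, and $B_1$ is nontrivial.*

*Proof.* We fill $P$ explicitly. Then we exchange the colors and pack the tree $J$ with the remaining red forest.

If $Q$ is dangling, put its root first and fill the rest of $P$ with its leaves. Let $Q_0$ be what remains of $Q$, rooted at the center. If $Q$ is a twig and $B_1$ is a singleton, put the center on $b_1$, fill $P$ with leaves, and let $Q_0$ be the forest of remaining leaves. In both cases $R-Q$ satisfies (A2) in the ordered forest $(Q_0,R-Q)$. Hence $J$ can be packed with it so that $\beta\ne r$.

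If $Q$ is a twig and $B_1$ is nontrivial, put $r$ first, on a child of $b_1$, and fill $P$ with leaves of $Q$. The rest of $Q$ and the other branches form a disconnected forest. Pack $J$ with it by Lemma 7(a).

In each case the missing red edges can be added on the bottom. ∎

### 7.2 A dangling anchor

**Lemma 18.** *Let $J$ be a dangling star. Theorem 4 holds if $r$ has a nontrivial branch $K$ and, in addition to $K$, one of the following:*

(a) *a branch of size $p$;*

(b) *a star branch of size greater than $p$;*

(c) *a blocked pair of type II, with each size less than $p$ and total size greater than $p$.*

*Proof.* Let $c$ be the center of $J$.

(a) Let $J_0$ consist of $\beta$, $c$ and $|K|-2$ leaves of $c$. Apply the mirror image of Lemma 11(a) to $(P,J_0)$, with $K$ in the role of $S$. In that construction, $\beta$ is last and receives the root of the branch of size $p$. The vertex $c$ is visible on the bottom and receives neither root. The root of $K$ is to the left of $c$.

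Append the remaining leaves of $c$ on the right, joining them to $c$ on the bottom. Draw the other branches on them on top, and put $r$ last. Join $r$ to the root of $K$ on the bottom, and to all other roots on top.

(b), (c) Let $H$ denote the star or the pair. First suppose we are in (b) and $B_{k-1}$ is a singleton. Center $H$ there, and let it occupy $P$, $c$ and some leaves of $c$. If it is dangling, put its root on its first vertex, or on its last vertex when $p=1$. The root is not on $c$. The rest of $J$ is independent and receives $R-H$, with $r$ on a leaf.

In all other cases, let $z$ be the last vertex of a layout of $P$. In (b), choose $z$ to be a leaf-parent. Use the order
$$P-z,\ z,\ U,\ \beta,\ c,\ U',$$
where $U$ consists of $|K|-2$ leaves of $c$, and $U'$ of the others. The edges from $c$ to $U$ and $\beta$ go on the bottom. Draw $K$ on top on $z,U,\beta$, with root $\beta$.

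Place $H$ on $P-z$, $c$ and the first $|H|-p$ vertices of $U'$. In (b), its center is a leaf of $z$, and a dangling root is its last vertex. In (c), use Lemma 10 as in Lemma 11(b); the zones do not contain $z$. No root of $H$ is on $c$, and the bottom edges of $H$ pass under the whole block $z,U,\beta$.

The other branches follow on $U'$, and $r$ is last. The edge $r\beta$ goes on top. ∎

### 7.3 A twig as anchor

**Lemma 19.** *Let $J$ be a twig, with $r$ on $\beta$, placed last. Let $P'$ be an ordered forest immediately preceding $J$. Suppose $S$ and $h\ge1$ further branches are nontrivial, and*
$$1\le |P'|-h\le|S|.$$
*Then these branches can be packed on $P'$ and leaves of $J$, with all their roots in $P'$.*

*Proof.* The $h$ further branches take the first $h$ vertices of $P'$ as their roots. Directly after each root, insert enough leaves of $J$ for the rest of its branch. Draw that branch on top, and join these leaves to $\beta$ on the bottom.

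We make one adjustment. If position $h$ lies between components and the next component is nontrivial, the last of these branches also takes position $h+1$, in place of one leaf. Its two vertices in $P'$ lie in different components, so its interval is still independent.

Let $X$ be the rest of $P'$. It is nonempty, and either it begins with a singleton component or it is cut off inside a component. We choose that cut below. The branch $S$ receives $X$ and $e=|S|-|X|\ge0$ leaves of $J$, treated as singleton components following $X$.

- If $S$ is nonstar and $e>0$, Lemma 3(c) lets us assume that the first component of $X$ is not a twig. It is then an anchor, so the root of $S$ lands in $X$.
- If $S$ is nonstar and $e=0$, make $X$ disconnected by the mirror image of Lemma 3(a), and apply Lemma 7(a).
- If $S$ is dangling and $e>0$, put its center on a leaf of $J$ and its root first.
- Otherwise $S$ is a star, and we center it on an isolated vertex of $X$. One exists by the mirror image of Lemma 3(b).

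All bottom edges that leave these intervals end at $\beta$, so they do not cross. ∎

## 8 Embedding the red tree: the general case

A twig cannot be left as the only remaining branch, because it forms a star with $r$. The next two lemmas handle this.

**Lemma 20.** *Let $K$ be a twig branch with $|K|+1\ge|J|$, and let $u=n-|K|-1\ge2$. Then $r+K$ can be drawn on the last $|K|+1$ positions of a layout of $B$, with $r$ last and on $\pi$. Components ending before position $u$ stay in place. All blue edges are on top, except possibly an edge from position $u$ to $r$.*

*Proof.* Note that $u\le p$. Lay out $J$ with $\pi$ last. If position $u$ lies inside a component, the mirror image of Lemma 3(b) provides a center for $K$ in $P$.

Otherwise, let $y$ be the vertex at position $u$. Move $\lambda$ to just before $y$, and draw $\lambda\pi$ on the bottom. Now $y$ has no neighbor to its right, and we center $K$ on it. ∎

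**Lemma 21.** *Theorem 4 holds if $k\ge2$ and $r$ has exactly two branches, both twigs.*

*Proof.* Call them $K,Q$, with $|K|\le|Q|$.

Suppose $B_1$ is a singleton. If $|K|+1\ge|J|$, apply Lemma 20 and center $Q$ on $b_1$. Otherwise $|Q|>p$, and Lemmas 17 and 18 apply unless $J$ is a twig. In that case center $Q$ on $b_1$ and let it cover $P$, $\beta$ and some leaves. Draw $r+K$ on the remaining leaves.

Suppose $B_1$ is nontrivial. We will put $r$ on a nonroot, so the two ends play symmetric roles. Let $E$ be the smaller end component. Then $|E|\le|Q|$.

If $|E|\le|K|$ or $E$ is a twig, split off a child at the opposite end for $r$. Apply Lemma 10 with $M=E$, $S=K$ and $S'=Q$.

Otherwise $E$ has height at least two and $|E|>|K|$. Take $E$ as the anchor $J$. Then $|Q|\ge p$, and Lemma 17 or 18 applies. ∎

**Lemma 22.** *Theorem 4 holds if $k\ge2$.*

*Proof.* By Lemmas 13, 14 and 21, we may assume that $d\ge2$, that some branch is removable, and that every singleton branch is removable. Define
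$$p_0=\begin{cases}p&\text{if $J$ is nonstar,}\\ p-1&\text{if $J$ is dangling,}\\ p-d+1&\text{if $J$ is a twig.}\end{cases}$$

**Case 1.** *Some removable branch $S$ is not blocked and has $|S|\le p_0$.* Peel it. The component $J$ is untouched and is an anchor for $R-S$. Induction puts $r$ on an admissible vertex with no neighbor across the cut.

This covers any singleton branch unless $J$ is dangling and $p=1$, where Lemma 18(a) applies. So assume from now on that all branches are nontrivial.

**Case 2.** *Some removable branch $S$ has $|S|>p_0$.* If $J$ is a twig, apply Lemma 19 with $P'=P$ and $h=d-1$. Otherwise apply Lemma 16, 17 or 18.

In the remaining cases, every removable branch is blocked and has at most $p_0$ vertices.

**Case 3.** *$d=2$.* Let $S$ be removable, with zone $Z$. The other branch $K$ is dangling or nonstar. Let $M$ be the component following $Z$.

Suppose $M$ is nontrivial. Cut at $|S|+1$ and pack $r+S$ on the left by Lemma 9(b). By the mirror image of Lemma 3(a) or (b), we can make the right side disconnected if $K$ is nonstar, or give it an isolated vertex if $K$ is dangling. Hence $K$ can be packed there. The same works if $M$ is a singleton and both $K$ and the forest after $M$ are nonstar.

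Otherwise $M$ is a singleton $z$, and either $K$ is dangling or the forest after $z$ is the star $J$. Put $r$ on $\pi$, placed last. Apply Lemma 9(a) to $S$ with filler $\lambda$, and draw $\lambda\pi$ on the bottom. The interval left for $K$ begins with $y,z$, and we put its root on $y$. If $K$ is dangling, center it on $z$. In the other case the whole interval is independent.

**Case 4.** *$d\ge3$.* Now every branch is removable, hence blocked. Choose branches $S,S'$, with $|S|\le|S'|$, such that $R'=R-S-S'$ is nonstar. This is possible unless the branches are exactly three twigs, in which case choose any two. Put $u=|S|+|S'|$. Let $p_1=p_0+1$ if $J$ is a twig, and $p_1=p_0$ otherwise.

**Case 4.1.** *$u\le p_1$.* If $R'$ is nonstar, peel the pair. Then $J$ is an anchor for $R'$, and we finish as in Case 1.

Otherwise apply Lemma 20 to the third twig, and place $S,S'$ on the first $u$ positions by Lemma 10. Their centers lie in the zone of $S$. The part $Y_2$ is nonempty and contains position $u$, so the possible bottom edge from that position causes no crossing.

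**Case 4.2.** *$u>p_1$ and $J$ is a twig.* Put $r$ on $\beta$. Apply Lemma 9(a) to $S$, using a leaf of $J$ as the filler and joining it to $\beta$ on the bottom. Let $P'$ consist of the singleton $y$ followed by the components of $P$ after the zone. With $h=d-2$, we have
$$1\le |P'|-h=p-|S|-d+3\le|S'|.$$
Lemma 19 packs $S'$ and the other branches.

**Case 4.3.** *$u=p$ and $J$ is dangling.* Pack $r+S$ on the first $|S|+1$ vertices by Lemma 9(b). Pack $S'$ with the rest of $P$ followed by the center of $J$, using Lemma 12. The other branches go on the independent remainder of $J$.

**Case 4.4.** *$u>p$ and $J$ has height at least two.* If the pair has type I, then $R'$ is nonstar. Pack $R'$ by Lemma 15, and pack the pair on the left side by Lemma 11(a). Both roots of the pair lie in $B_1$, so they have no blue neighbors across the cut.

If the pair has type II and $J$ is dangling, apply Lemma 18(c).

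It remains to treat two stars $S,S'$ and a nonstar $J$. Place $r+S$ by Lemma 9(b). If $|S|<p$, take its extra vertex $z$ from $P$ by a clean cut. Fill any remaining vertices of $P$ with noncentral vertices of $S'$, starting with its root if it is dangling. Since $u>p$, the center of $S'$ is still unplaced. The rest of $S'$ and the other branches form a disconnected red forest. Exchange the colors and pack $J$ with this forest by Lemma 7(a).

If $|S|=p$, do the same with the red forest consisting of the one vertex intended for $z$, as a singleton, followed by the other branches. In both cases the missing red edges go on the bottom, and $r$ has no blue neighbor outside $B_1$. ∎

## 9 Embedding the red tree: a connected blue forest

Now $B$ and $R$ are nonstar trees, and we need a packing with $r\ne\beta$. This statement is symmetric in the colors. We may therefore assume that neither tree has one of the shapes in Lemma 13.

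**Lemma 23.** *Theorem 4 holds if one of the roots has only one child or has a leaf child.*

*Proof.* Call a tree *short* if its root has only one child and its height is three.

Suppose both trees are short. Let $s$ and $w$ be the children of $r$ and $\beta$. Choose twigs $Q$ and $W$ among the branches of $s$ and $w$, respectively. By symmetry, assume $|Q|\le|W|$.

Start the blue layout with $\beta$, the center of $W$, and its leaves. Continue with the other branches of $w$, and end with $w$. Put $Q$ on the first $|Q|$ vertices, centered on $\beta$, and put $r$ on $w$.

At least one leaf of $W$ is unused, so the remaining blue forest begins with a singleton. With this anchor, pack the remaining red tree, rooted at $s$. Then $s$ is on that leaf or on a nonroot of this forest. In either case it is adjacent in blue to neither $\beta$ nor $w$.

If the trees are not both short, we can name the colors so that $r$ has only one child or has a leaf child, and $B$ is not short. Let $v=r$ if $d=1$, and let $v$ be a leaf of $r$ otherwise. The tree $R-v$ is nonstar. Split off a child $w$ of $\beta$ for $v$, chosen as follows.

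- If $\beta$ has two nontrivial branches, take the root of one of them.
- Otherwise, if $\beta$ has a leaf, take that leaf. Then $B-w$ is nonstar, because the shapes of Lemma 13 are excluded.
- Otherwise take the only child. Since $B$ is not short, $w$ has a branch of height at least two. Place this branch next to $w$.

In each case $B-w$ has an anchor satisfying (A2). Pack $R-v$ with its root on a nonroot of $B-w$, and add the edge to $v$. ∎

From now on both roots have at least two branches, all nontrivial.

**Lemma 24.** *Theorem 4 holds if one of the trees has a removable nonstar branch.*

*Proof.* Let it be the branch $S$ of $R$. Denote the two nonstar trees $S$ and $R-S$ by $H,H'$, with $|H|\ge|H'|$. A smallest branch $W$ of $\beta$ has $|W|<|H|$. Take a clean cut with sides $X,Y$ of sizes $|H|,|H'|$, with $\beta$ and $W$ in $X$.

If both sides are nonstar, pack $H$ by (A2), using the component of $\beta$ as anchor. Pack $H'$ by Lemma 7(a).

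If $X$ is a star, then $X=\beta+W$ and $W$ is a twig. Exchange $\beta$ with another child $z$. Pack $H$ with $W$ and $z$ by Lemma 5. The other side consists of the branches of $z$, in any order, and the component of $\beta$. Pack $H'$ there by Lemma 7(c), avoiding $\beta$.

Finally, suppose only $Y$ is a star. Its root $w$ is a child of $\beta$. Exchange $w$ and $\beta$. The side of $H$ now consists of the other branches of $\beta$ and the component of $w$. Pack $H$ by Lemma 7(c), avoiding $w$. The other side consists of $\beta$ together with either leaves of $w$ or a twig. Put the root of $H'$ on a leaf of $w$ in the first case, and use Lemma 5 in the second.

In every case the roots of $H$ and $H'$ are nonadjacent in blue, and neither is on $\beta$. ∎

**Lemma 25.** *Theorem 4 holds if one tree has a removable star branch $Q$, and the other has a star branch $W$ with $|W|\ge|Q|$.*

*Proof.* Let $Q$ be red. Let $w$ and $c$ be the root and center of $W$.

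If $W$ is dangling and $|W|>|Q|$, put $w$ and $|Q|-1$ leaves of $c$ on the left. This side is independent and receives $Q$. The right side is disconnected, and the component of $\beta$ is an anchor for $R-Q$ by (A2).

Otherwise put $\beta$ and $|Q|-1$ vertices of $W-c$ on the left, with $\beta$ first. If $W$ is a twig, this side is independent; put the root of $Q$ last. If $W$ is dangling, all of $W-c$ is on the left, and we center $Q$ on a leaf of $c$ as follows.

- If $Q$ is a twig, use the order $\beta$, $w$, leaves, with the center last.
- If $Q$ is dangling, use the order $\beta$, leaves, $w$. Draw $\beta w$ on the bottom and put the root of $Q$ on $w$.

In each case $c$ is the only neighbor across the cut of the vertex receiving the root of $Q$. The right side consists of the component of $c$ and the other branches of $\beta$. Pack $R-Q$ by Lemma 7(c), avoiding $c$. ∎

**Lemma 26.** *Theorem 4 holds in all remaining cases.*

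*Proof.* In either tree, a branch fails to be removable only if the root has exactly one other branch and that branch is a twig. By Lemma 24, each tree therefore has a star branch.

Let $K$ be a smallest star branch in the two trees, say in $R$. By Lemma 25 it is not removable. So the branches of $r$ are $K$ and a twig $Q$, with $|Q|\ge(n-1)/2$.

If all branches of $\beta$ are stars, a smallest one, $V$, has $|V|\le|Q|$ and is not removable either. Then the branches of $\beta$ are $V$ and a twig $W$, and $|K|\le|W|$.

Otherwise the branches of $\beta$ are a nonstar $K'$ and a twig $W$. Since $W$ is removable, Lemma 25 lets us assume $|W|>|Q|$. Hence $|K'|<|K|\le|Q|$.

After exchanging the colors and renaming in the second case, we reach the same situation in both cases:

- the branches of $r$ are a tree $K$ and a twig $Q$;
- the branches of $\beta$ are a star $V$ and a twig $W$, with $|K|\le|W|$.

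Let $c$ and $w$ be the centers of $V$ and $W$. Divide the leaves of $w$ into sets $A,X$ with $|X|=|K|-1$. Let $z$ be a leaf of $c$, and let $L$ consist of its other leaves. Use the order
$$g,\ \beta,\ A,\ z,\ L,\ X,\ c,\ w,$$
where $g$ is the root of $V$ if $V$ is dangling, and is omitted otherwise. Draw the blue edges at $c$ on the bottom, and all other blue edges on top.

Put $r$ on $w$. Draw $K$ on the independent interval $X,c$, with root $c$. Center $Q$ on $z$, with its leaves on $g,\beta,A,L$. Its edges to $L$ go on top, and its other edges on the bottom. Finally, draw the red edge $zw$ on top and the red edge $cw$ on the bottom.

The only blue neighbor of $z$ is $c$, and $cw$ is not blue, so no edge is used twice. Both pages are crossing-free, $\beta$ is visible on top, and $r$ is last. ∎

Lemma 12 and Lemmas 22–26 complete the induction. This proves Theorem 4, and with it Theorem 1.
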